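\documentclass[a4paper,10pt]{scrartcl}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\spv}{\mathfrak{sp}(V)}
\newcommand{\llb}{[\![}
\newcommand{\rrb}{]\!]}
\newcommand{\Lt}{(\!(t)\!)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
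\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Duf}{Duf}
\DeclareMathOperator{\pr}{pr}

\title{A Kirillov formula for the quantization of coadjoint orbits of arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent{\bf Abstract.} We compute the canonical trace of every natural invariant $\star$-product with a quantum momentum map, on any coadjoint orbit of any Lie group. For the Alekseev--Lachowska products of all finite dimensional graded Lie algebras, this gives a Weyl dimension formula in terms of a Pfaffian and of the Duflo map of the stabilizer. We also determine exactly on which orbits such a dimension formula can exist.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $M=G/H$ be the coadjoint orbit of $\lambda$, of dimension $2n$. An invariant $\star$-product on $M$ has a characteristic class and a canonical trace. For the Alekseev--Lachowska products \cite{AL} on semi-simple orbits of semi-simple groups, the class was computed by Calaque and N\"af \cite{CN}. When $G$ is compact, they deduced from the Algebraic Index Theorem \cite{Fe,NT} that $\Tr(1)$ is given by the Weyl dimension formula. This argument only reaches the constant function, and so does not apply to non-compact orbits.

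\medskip

In this paper we compute the trace itself, for an arbitrary Lie group and an arbitrary orbit. Let $\star$ be a natural invariant $\star$-product with a quantum momentum map $\mu$, and let $\theta$ represent its equivariant characteristic class. We show (Theorem \ref{main}) that
$$
\Tr\big(F(\mu)\big)=\frac1{(2\pi)^n}\int_M\Big(e^{\theta(\xi)+\omega_\theta/t}\,\hat A\big(tN(\xi)+R\big)\Big)[F]
$$
for every test function $F$ on the dual of the Lie algebra. Here $tN(\xi)+R$ is the equivariant curvature of an invariant connection, and the brackets mean that $\xi$ acts on $F$ by differentiation. This formula determines $\Tr$ on all compactly supported functions. On reductive orbits it takes the form of Kirillov's character formula, corrected by the Duflo factor $j_\h^{1/2}$ of the stabilizer (Corollary \ref{kirillov}).

We then compute $\theta$ for all invariant products with separation of variables and a quantum momentum map (Theorem \ref{sepvar}). For the Alekseev--Lachowska product of any finite dimensional graded Lie algebra $\g=\n_-\oplus\h\oplus\n_+$ we find (Theorems \ref{ALclass} and \ref{weyl})
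$$
\theta=\lambda+t\rho\,,\qquad \Tr(f)=\frac{d_\star}{(2\pi t)^n}\int_Mf\,\frac{\omega^n}{n!}\,,\qquad
d_\star=\big(j_\h^{1/2}(t\partial)\Pf\big)(\lambda+t\rho)\,,
$$
where $\rho=\frac12\tr_{\n_+}\ad$ and $\Pf$ is the normalized Pfaffian of $\n_-\oplus\n_+$. The results of \cite{CN} are special cases. Finally, the constant $d_\star$ is given by an index formula if all invariant vector fields on $M$ are divergence free. Otherwise it takes every value in each equivalence class of invariant products (Theorem \ref{density}).

Naturality is only used to ensure that $M$ has an invariant connection, and our results hold for all invariant products on such orbits. We do not treat orbits without an invariant connection; they carry no natural invariant product.

\medskip

Besides \cite{CN}, the closest earlier results are those of Karabegov on flag manifolds \cite{Ka2} and of Tamarkin on the trace density of K\"ahler symmetric spaces \cite{Ta}. The ordinary class of a product with separation of variables is known from \cite{Ka1,BD}. Traces on the quantization of $\g^*$ were identified with invariant functionals in \cite{BBGW}; our formula says which functional the canonical trace of an orbit is. Equivariant algebraic index theorems of a different kind, for compact and for discrete groups, are in \cite{Fe2,GKN}. The analytic models for our formulas are the Kirillov formula for the equivariant index \cite[Chapter 8]{BGV} and the $L^2$-index theorem of \cite{CM}. The proof applies the superconnection and Thom form techniques of \cite{MQ} to the Weyl algebra. Its non-equivariant part is a form of the local index theorem of \cite{NT,FFS} (see also \cite{GLX}), but we do not assume that theorem.

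\subsubsection*{Organization of the paper}

Section 1 recalls invariant $\star$-products and describes their characteristic classes. Section 2 introduces equivariant forms and a formal integral on the Weyl algebra, which we use in Section 3 to prove the trace formula. Section 4 deals with separation of variables and the Alekseev--Lachowska product. Section 5 is devoted to the constant $d_\star$ and to examples.

\subsubsection*{Notation}

Throughout, $G$ is a connected Lie group with Lie algebra $\g_\R$, $\lambda\in\g_\R^*$, and $H$ is an open subgroup of the stabilizer of $\lambda$. We put $M=G/H$ and $o=eH$. The letters $\g$ and $\h$ denote the \emph{complexified} Lie algebras. Functions are complex valued, commutators are graded, and repeated indices are summed.

The left invariant Maurer--Cartan form is $\Theta$, and $\Theta^2(x,x')=[x,x']$. For an $H$-invariant $\eta\in\g^*$, the closed invariant $2$-form $-\eta(\Theta^2)$ on $M$ is denoted by $\omega_\eta$. The symplectic form is $\omega=\omega_\lambda$, and $M$ is oriented by $\omega^n$. Our conventions differ from those of \cite{CN} by the sign of $\omega$ and by a factor $i$ in the normalization of $t$.

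\section{Recollection on invariant deformation quantization}

The group $G$ acts on functions by $(g\cdot f)(m)=f(g^{-1}m)$, and we write $x\cdot f$ for the derived action of $x\in\g$. Let $J:M\to\g_\R^*$ be the map $gH\mapsto g\cdot\lambda$, and put $f_x=\langle J,x\rangle$. The Poisson tensor $\pi^{ij}$ is the inverse of the matrix $\omega_{ij}$, so that $\{f_x,f\}=x\cdot f$.

A \emph{$\star$-product} is an associative product on $C^\infty(M)\llb t\rrb$ with unit $1$, given by bidifferential operators, such that $f\star f'=ff'+O(t)$ and $[f,f']=t\{f,f'\}+O(t^2)$. It is locally equivalent to the Moyal product. Its \emph{canonical trace} is the functional on compactly supported functions which corresponds to $(2\pi t)^{-n}\int f\,\omega^n/n!$ under all such local equivalences \cite{Fe}. If $\star$ is $G$-invariant then so is $\Tr$, and therefore
\begin{equation}\label{dstar}
\Tr(f)=\frac{d_\star}{(2\pi t)^n}\int_Mf\,\frac{\omega^n}{n!}\qquad\text{for some }d_\star\in1+t\,\C\llb t\rrb\,.
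\end{equation}
A \emph{quantum momentum map} is a linear map $\mu:\g\to C^\infty(M)\llb t\rrb$ such that
$$
\mu(x)=f_x+O(t)\,,\qquad[\mu(x),f]=t\,x\cdot f\,,\qquad[\mu(x),\mu(x')]=t\,\mu([x,x'])\,.
$$
It is $G$-equivariant, since $G$ is connected.

A $\star$-product is \emph{natural} if its coefficient of $t^k$ has order at most $k$ in each argument. Such a product determines a unique symplectic connection \cite[Section 3]{GR}, which is invariant if the product is. \emph{From now on $\star$ is invariant and $M$ has an invariant connection.} The last condition also holds if $M$ is \emph{reductive}, that is, if $\h$ has an $H$-stable complement $\m$ in $\g$.

\subsection{Functions of the momentum map}

\begin{Lem}\label{expo}
Let $a=s_1a_1+\dots+s_ra_r$, where the $s_j$ are commuting formal variables and the $a_j$ are smooth functions, or Taylor series, with values in $\C\llb t\rrb$. Let $a^0$ be the value of $a$ at $t=0$. Then $\exp_\star(a)=e^{a^0}(1+tP_1+t^2P_2+\cdots)$, where each $P_k$ is a polynomial in the $s_j$.
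\end{Lem}
\begin{proof}
The series $E(z)=e^{-za^0}\exp_\star(za)$ satisfies $E(0)=1$ and $E'=tDE$. Here $D$ is a power series in $t$ of differential operators whose coefficients are polynomial in $z$ and in the $s_j$. Solve this equation order by order in $t$.
\end{proof}

Let $\xi$ be a variable in $\g$. Consider expressions $\alpha=e^{f_\xi}P(\xi)$, where $P$ is a Laurent series in $t$ whose coefficients are polynomials in $\xi$ with values in forms on $M$. For a smooth function $F$ on $\g_\R^*$ we define a form on $M$ by
$$
\alpha[F]_m=\big(P_m(\partial)F\big)\big(J(m)\big)\,.
$$
This is the only series of differential operators in $F$ whose value on the exponential function $e^\xi$ is $\alpha$. In particular $\alpha\mapsto\alpha[F]$ commutes with differential operators on $M$. By Lemma \ref{expo} we may put
$$
F(\mu)=\exp_\star\big(\mu(\xi)\big)[F]=F\circ J+O(t)\,.
$$
For a polynomial $F$ this is the result of substituting $\mu$ into $F$ with symmetrized products.

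These definitions make sense for any section $F$ of the sheaf $J^{-1}C^\infty_{\g^*_\R}$ on $M$. We call $F$ a \emph{test function} if this section has compact support. If $J$ is proper, every element of $C_c^\infty(\g_\R^*)$ gives a test function. In all cases $J$ is an immersion, so that every element of $C_c^\infty(M)\llb t\rrb$ is $F(\mu)$ for a power series $F$ of test functions.

\subsection{Adapted coordinates}

Let $y^1,\dots,y^{2n}$ be a basis of $V=(\g/\h)^*$, and let $W=\C\llb y,t\rrb$ be the Weyl algebra, with the Moyal product and $[y^i,y^j]=t\pi^{ij}$. We identify $\spv$ with $t^{-1}S^2V$, and give weight $1$ to $y^i$ and weight $2$ to $t$. We use the following standard facts \cite[Chapter 5]{Fe}. The center of $W$ is $\C\llb t\rrb$. Its continuous $\C\llb t\rrb$-linear derivations are the $\ad a$ with $a\in t^{-1}W$. Its continuous $\C\llb t\rrb$-linear automorphisms can be uniquely written as
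\begin{equation}\label{aut}
\ell\circ\exp\big(\ad(a/t)\big)\,,\qquad\ell\in Sp(V)\,,\quad a\in W\text{ of weight }\geq3\,,\quad a|_{y=0}=0\,.
\end{equation}
Let $\widehat{\mathcal O}$ be the algebra of Taylor series at $o$.

\begin{Lem}\label{darboux}
There is an $H$-equivariant isomorphism $W\to(\widehat{\mathcal O}\llb t\rrb,\star)$ which, modulo $t$, is a system of formal coordinates inducing the identity of $V$. We call it a system of \emph{adapted coordinates}.
\end{Lem}
\begin{proof}
The exponential map of an invariant connection gives formal coordinates $y^i$ in which $H$ acts linearly. The radial homotopy operator $K$ of the formal de Rham complex then commutes with $H$. Moser's argument, applied with the primitive $K(\omega-\omega_o)$, allows us to assume that $\{y^i,y^j\}=\pi^{ij}$ is constant. Put $X^i=\{y^i,\cdot\}$.

Suppose that the $y^i$ have been corrected equivariantly by multiples of $t$, so that
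$$
[y^i,y^j]=t\pi^{ij}+t^{k+1}r^{ij}+O(t^{k+2})\,,\qquad k\geq1\,.
$$
By the Jacobi identity, the $H$-invariant $2$-form $r$ defined by $r(X^i,X^j)=r^{ij}$ is closed. Replacing $y^i$ by $y^i-t^k(Kr)(X^i)$ removes $r$ and preserves equivariance. In the limit we get $[y^i,y^j]=t\pi^{ij}$.

Symmetrized substitution of these elements is an algebra morphism on polynomials. By Lemma \ref{expo} it extends to $W$, and it is bijective because it is so modulo $t$.
\end{proof}

\subsection{Characteristic classes}\label{ssec-class}

Fix adapted coordinates. For $x\in\g$, let $A(x)\in t^{-1}W$ be the unique element vanishing at $y=0$ such that $\ad A(x)$ is the action of $x$ on Taylor series. The map $A$ is $H$-equivariant, and its restriction to $\h$ is the isotropy representation $\h\to\spv$. For a function $f$, let $\hat f(g)\in W$ be the Taylor series of $g^{-1}\cdot f$. Then
\begin{equation}\label{fedosov}
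d\hat f+[A(\Theta),\hat f]=0\,,\qquad A(\Theta)^2-A(\Theta^2)=-\Omega/t\,,
\end{equation}
where $\Omega=\omega+O(t)$ is a series of closed invariant $2$-forms on $M$. Thus $d+\ad A(\Theta)$ is a Fedosov connection on $G\times_HW$ whose flat sections are the $\hat f$. Hence $[\Omega]$ is the \emph{characteristic class} of $\star$, in the normalization of \cite{Fe} with leading term $[\omega]$.

If $\mu$ is a quantum momentum map, the Taylor series of $\mu(x)$ at $o$ is
$$
\mu(x)=tA(x)+\theta(x)\,,\qquad\text{with }\theta\in\lambda+t\,(\g^*)^H\llb t\rrb\,,
$$
and \eqref{fedosov} gives $\Omega=\omega_\theta$.

\begin{Def}
The \emph{equivariant characteristic class} of $(\star,\mu)$ is $\theta|_\h\in(\h^*)^H\llb t\rrb$ (compare \cite{RW}).
\end{Def}

It does not depend on the adapted coordinates. Indeed, two systems differ by an automorphism commuting with $H$. By uniqueness in \eqref{aut}, both $\ell$ and $a$ are then $H$-invariant, so this automorphism fixes $A(h)$ for $h\in\h$.

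An invariant symplectic connection, possibly complex and with torsion, is the same thing as an $H$-equivariant linear map $N:\g\to\spv$ extending $A|_\h$. The component of weight zero of $A$ is an example. The curvature of $N$ is $R=N(\Theta)^2-N(\Theta^2)$. For $X\in\spv$ we put
$$
\hat A(X)={\det}_V^{1/2}\,\frac{X/2}{\sinh(X/2)}\,.
$$

\section{Equivariant forms and a formal integral}

\subsection{Equivariant forms}

Consider the Weil algebra $\Lambda\g^*\otimes\C[\xi]$, generated by the coordinates of $\Theta$ and $\xi$. After adjoining $t$, it has the differential
$$
Q\Theta=-\Theta^2+t\xi\,,\qquad Q\xi=-[\Theta,\xi]\,.
$$
For $h\in\h$ let $\iota_h$ be the odd derivation with $\iota_h\Theta=h$ and $\iota_h\xi=0$. An element is \emph{basic} if it is $H$-invariant and killed by all $\iota_h$. Basic elements form a subcomplex.

Substituting $\Ad_g^{-1}\xi$ for $\xi$ turns a basic element into a form on $M$ depending on $\xi$, and turns $e^{\lambda(\xi)}$ into $e^{f_\xi}$. We make this substitution tacitly. Under it, $Q$ is the sum of the de Rham differential and of an operator lowering the degree. Basic elements have degree at most $2n$ in $\Theta$, so the component of degree $2n$ of $Q\beta$ is $d\beta_{2n-1}$. By Stokes' theorem,
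\begin{equation}\label{stokes}
\int_M(Q\beta)[F]=0
\end{equation}
for every basic $\beta\in e^{\lambda(\xi)}\big(\Lambda\g^*\otimes\C[\xi]\big)\Lt$ and every test function $F$.

\subsection{A formal integral on the Weyl algebra}

Let $\epsilon_i$ be even and $\chi_i$ odd variables, both transforming dually to the $y^i$. Put
$$
\psi=\chi_iy^i\,,\qquad\text{so that}\quad\psi^2=\psi\star\psi=\frac t2\,\pi^{ij}\chi_i\chi_j\,.
$$
We normalize the Berezin integral by $\int d\chi\;e^{\psi^2}=1$. For a supercommutative algebra $\mathcal R$, let
$$
\mathcal G=e^{\epsilon\cdot y}\;\mathcal R\llb y\rrb[\epsilon,\chi]\Lt\,.
$$
The Moyal product makes it a bimodule over $\mathcal R\llb y\rrb[\chi]\Lt$. We define an $\mathcal R\Lt$-linear map $\langle\cdot\rangle:\mathcal G\to\mathcal R\Lt$, coefficientwise in $t$, by
$$
\big\langle e^{\epsilon\cdot y}\epsilon^\alpha f(y,\chi)\big\rangle=\int d\chi\;\big((-\partial_y)^\alpha f\big)(0,\chi)\,.
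$$
It is the formal Gaussian integral in $(y,\epsilon)$, followed by the Berezin integral, and it is $Sp(V)$-invariant.

Below, $\mathcal R$ consists of polynomials in $\xi$ with coefficients in forms. Suppose that $b$ is the sum of a $W$-valued term which is linear in $\xi$ and vanishes at $y=t=0$, and of finitely many elements of $t^{-1}W$ multiplied by even nilpotent scalars. Then $\exp_\star(\epsilon\cdot y+b)\in\mathcal G$ by Lemma \ref{expo}. Identities between such exponentials can be checked in the algebra of formal power series in $\xi$ and $\epsilon$, which contains $\mathcal G$.

\begin{Lem}\label{integral}
\begin{enumerate}[(i)]
\item The map $\langle\cdot\rangle$ vanishes on derivatives with respect to $y^i$, $\epsilon_i$ or $\chi_i$.
\item We have $\langle[b,v]\rangle=0$ for $b\in\mathcal R\llb y\rrb[\chi]\Lt$ and $v\in\mathcal G$.
\item As formal power series in $X\in\spv$, we have $\big\langle\exp_\star(X+\epsilon\cdot y+\psi^2)\big\rangle=\hat A(X)$.
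\end{enumerate}
\end{Lem}
\begin{proof}
Part (i) is immediate from the definition. In a Moyal commutator the term of order zero cancels. Every other term is a derivative in $y$, because $\pi^{ij}\partial_ib\,\partial_jv=\partial_j(\pi^{ij}\partial_ib\,v)$. This gives (ii).

In (iii), the central term $\psi^2$ contributes $1$. By invariance we may take $X$ in a Cartan subalgebra, and then both sides are products over $n$ symplectic planes. So let $n=1$, $[p,q]=t$, $X=x\,pq/t$ and $\epsilon\cdot y=\alpha q+\beta p$. Put $c=\frac2x\tanh\frac x2$.

For a function $f$ of $z=pq$ one has $z\star f=zf-\frac{t^2}4(f'+zf'')$. Differentiating in $x$, one checks that $\exp_\star(X)=e^{xc\,pq/t}/\cosh(x/2)$. Completing the square gives
$$
\exp_\star(X+\alpha q+\beta p)=\frac1{\cosh(x/2)}\exp\Big(c\,(\alpha q+\beta p)+\frac{xc}t\,pq+\frac{t(c-1)}x\,\alpha\beta\Big)\,.
$$
The exponent is a bilinear form in $(q,\beta)$ and $(\alpha,p)$. Its matrix is the identity at $x=0$, and its determinant is $c^2-c(c-1)=c$. By Wick's formula the Gaussian integral of the right hand side is $1/(c\cosh\frac x2)=\frac{x/2}{\sinh(x/2)}$.
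\end{proof}

\section{The trace formula}

\subsection{A local expression of the canonical trace}

For a function $b$ on $M$, consider the following form on $G$:
$$
\tau(b)=\Big\langle\hat b\star\exp_\star\big(\hat\mu(\xi)+\epsilon\cdot y+[A(\Theta),\psi]\big)\Big\rangle\,.
$$
The scalar factor $e^{f_\xi}$ is taken out of the brackets. Each $\chi_i$ comes with one $\Theta$, so $\tau(b)$ has degree $2n$.

This form descends to $M$. It is clearly $H$-invariant. For $h\in\h$, write $h\cdot y^i=h^i_jy^j$. Then
\begin{equation}\label{horiz}
\iota_h[A(\Theta),\psi]=\chi_ih^i_jy^j=\chi_ih^i_j\frac{\partial}{\partial\epsilon_j}(\epsilon\cdot y)\,.
\end{equation}
So the derivations $\iota_h$ and $\chi_ih^i_j\partial/\partial\epsilon_j$ agree on the exponent, and hence on the exponential. By Lemma \ref{integral}(i), $\iota_h\tau(b)=0$.

We write $\tau_0(b)$ for the value of $\tau(b)$ at $\xi=0$. It is defined even if there is no quantum momentum map.

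\begin{Prop}\label{local}
For $b\in C_c^\infty(M)$ and any section $F$ of $J^{-1}C^\infty_{\g_\R^*}$,
$$
\int_M\tau(b)[F]=(2\pi)^n\Tr\big(b\star F(\mu)\big)\qquad\text{and}\qquad\int_M\tau_0(b)=(2\pi)^n\Tr(b)\,.
$$
\end{Prop}
\begin{proof}
We prove the first identity. The second is proved by putting $\xi=0$ throughout.

We may assume that $b$ is supported in a ball $U$ of a Darboux chart, over which $G\to M$ has a section and $\star$ is equivalent to the Moyal product. We transport all functions by this equivalence. There are now two identifications of the Taylor series at $m\in U$ with $W$: the map $f\mapsto f(m+y)$, and the map $f\mapsto\hat f$ pulled back by the section. They differ by a smooth map $U\to\Aut(W)$. By \eqref{aut}, and because $Sp(V)$ is connected, this map is smoothly homotopic to the constant map with value the identity.

We thus get an algebra morphism $f\mapsto\tilde f\in C^\infty(U\times[0,1],W)$, equal to $f(m+y)$ at $s=0$ and to $\hat f$ at $s=1$. Transporting the connection $d-dm^i\partial/\partial y^i$ by the homotopy gives a flat connection $d+\ad\Gamma$ which kills all the $\tilde f$. Here $\Gamma$ is a $1$-form with values in $t^{-1}W$. It is unique modulo the center, so $\ad\Gamma=\ad A(\Theta)$ at $s=1$.

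The derivation $\nabla=d+\epsilon_i\partial/\partial\chi_i+\ad\Gamma$ has square zero. It therefore kills
$$
\tilde b\star\exp_\star\big(\tilde\mu(\xi)+\nabla\psi\big)\,,\qquad\text{where }\nabla\psi=\epsilon\cdot y+[\Gamma,\psi]\,.
$$
By Lemma \ref{integral}, the image $\tilde\tau$ of this element under $\langle\cdot\rangle$ is a closed $2n$-form on $U\times[0,1]$. The form $\tilde\tau[F]$ is then closed and compactly supported, and it equals $\tau(b)[F]$ at $s=1$. By Stokes' theorem it suffices to compute its integral at $s=0$.

There $[\Gamma,\psi]=\chi_idm^i$ is central. Completing the square gives $\int d\chi\,\exp(\psi^2+\chi_idm^i)=e^{\omega/t}$, and so
$$
\int d\chi\,\exp(\chi_idm^i)=\frac{\omega^n}{t^nn!}\,.
$$
Let $u^i$ be the coordinate functions on $U$. By Lemma \ref{expo},
$$
b\star\exp_\star\big(\mu(\xi)+\epsilon\cdot u\big)=e^{\epsilon\cdot u}\sum_\alpha\epsilon^\alpha c_\alpha(u;\xi)\,,\qquad c_0=b\star\exp_\star\mu(\xi)\,.
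$$
The sum is finite at each order in $t$, and the $c_\alpha$ are supported in $\operatorname{supp}b$. Putting $u=m+y$, we obtain
$$
\tilde\tau[F]\big|_{s=0}=\sum_\alpha(-\partial_m)^\alpha c_\alpha[F]\;\frac{\omega^n}{t^nn!}\,.
$$
Only $\alpha=0$ contributes to the integral, and $c_0[F]=b\star F(\mu)$.
\end{proof}

\subsection{Transgression}

Extend $Q$ by $Q\chi_i=\epsilon_i$ and $Q\epsilon_i=0$. Let $a:\g\to t^{-1}W$ be an $H$-equivariant linear map which extends $A|_\h$ and vanishes at $y=0$. The superconnection $\mathbb A=a(\Theta)+\psi$ has curvature
$$
\mathbb F_a=Q\mathbb A+\mathbb A^2=ta(\xi)+a(\Theta)^2-a(\Theta^2)+\epsilon\cdot y+[a(\Theta),\psi]+\psi^2\,.
$$

\begin{Prop}\label{transg}
For any invariant symplectic connection $N$ there is a basic $\beta\in\big(\Lambda\g^*\otimes\C[\xi]\big)\Lt$ such that
$$
\big\langle\exp_\star\mathbb F_A\big\rangle=\hat A\big(tN(\xi)+R\big)+Q\beta\,.
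$$
\end{Prop}
\begin{proof}
Put $a_s=(1-s)N+sA$. Tensor the Weil algebra with polynomial forms in $s$, and add $ds\,\partial_s$ to $Q$. The curvature of $\mathbb A=a_s(\Theta)+\psi$ is now
$$
\mathbb F=\mathbb F_{a_s}+ds\,(A-N)(\Theta)\,,
$$
and $\exp_\star\mathbb F\in\mathcal G$. The Bianchi identity gives $Q\exp_\star\mathbb F+[\mathbb A,\exp_\star\mathbb F]=0$. Hence $\langle\exp_\star\mathbb F\rangle$ is closed, by Lemma \ref{integral}.

It is also basic. Indeed, $\iota_h$ kills $a_s(\Theta)^2-a_s(\Theta^2)$ by equivariance, and kills $(A-N)(\Theta)$ because $A=N$ on $\h$. The term $[a_s(\Theta),\psi]$ is handled by \eqref{horiz}. Integrating the coefficient of $ds$ over $[0,1]$, we get a basic $\beta$ with
$$
\langle\exp_\star\mathbb F_A\rangle-\langle\exp_\star\mathbb F_N\rangle=Q\beta\,.
$$

Finally, $[N(\Theta),\psi]$ is linear in $y$ with nilpotent coefficients. Thus $\mathbb F_N$ is obtained from $tN(\xi)+R+\epsilon\cdot y+\psi^2$ by a nilpotent translation of $\epsilon$. This does not affect $\langle\exp_\star(\cdot)\rangle$, by Lemma \ref{integral}(i). We conclude with Lemma \ref{integral}(iii).
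\end{proof}

\begin{Thm}\label{main}
Let $\star$ be an invariant $\star$-product on $M$ with quantum momentum map $\mu$, and let $N$ be an invariant symplectic connection. Let $\theta\in\lambda+t\,(\g^*)^H\llb t\rrb$ be any extension of the equivariant characteristic class. Then, for every test function $F$,
$$
\Tr\big(F(\mu)\big)=\frac1{(2\pi)^n}\int_M\Big(e^{\theta(\xi)+\omega_\theta/t}\,\hat A\big(tN(\xi)+R\big)\Big)[F]\,.
$$
\end{Thm}
\begin{proof}
The element $\theta(\xi)+\omega_\theta/t=Q\big(\theta(\Theta)/t\big)$ is closed and basic. If two choices of $\theta$ agree on $\h$, their difference evaluated on $\Theta$ is basic. The two exponentials then differ by $Q$ of a basic element. By \eqref{stokes}, we may therefore use the $\theta$ of \S\ref{ssec-class}.

By \eqref{fedosov},
$$
e^{\theta(\xi)+\omega_\theta/t}\big\langle\exp_\star\mathbb F_A\big\rangle=\Big\langle\exp_\star\big(\mu(\xi)+\epsilon\cdot y+[A(\Theta),\psi]+\psi^2\big)\Big\rangle\,.
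$$
In degree $2n$ in $\Theta$, all the $\chi_i$ must come from $[A(\Theta),\psi]$. Since $\hat\mu(\xi)(g)=\mu(\Ad_g^{-1}\xi)$, the component of degree $2n$ is $\tau(1)$. By Proposition \ref{transg} and \eqref{stokes}, the integral in the statement is $\int_M\tau(1)[F]$. Now apply Proposition \ref{local}, with $b=1$ near the support of $F$.
\end{proof}

\subsection{Reductive orbits}

Suppose that $\g=\h\oplus\m$ with $\m$ stable under $H$, and let $\pr:\g\to\h$ be the projection. For an $\h$-module $E$ put
$$
j_E(h)={\det}_E\,\frac{\sinh(h/2)}{h/2}\,.
$$
The function $j_\g$ is defined on all of $\g$ by the same formula, and we extend $j_\h$ to $\g$ by means of $\pr$. We set $\Duf(F)=\big(j_\g^{1/2}(t\partial)F\big)(\mu)$. For a polynomial $F$, this is the Duflo map \cite{Du} followed by $\mu$. Let $\Pf(\eta)$, for $\eta\in\g^*$, be the Pfaffian of the form $\eta([\cdot,\cdot])$ on $\m$, normalized by $\Pf(\lambda)=1$.

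\begin{Cor}\label{kirillov}
If $M$ is reductive, then for every test function $F$,
$$
\Tr\big(\Duf(F)\big)=\frac1{(2\pi t)^n}\int_{G/H}\Big(j_\h^{1/2}(t\partial)\big(\Pf\cdot F^g\big)\Big)(\theta)\;\frac{\omega^n}{n!}\,,
$$
where $F^g(\eta)=F(g\cdot\eta)$ and evaluation at $\theta$ is by Taylor expansion at $\lambda$.
\end{Cor}
\begin{proof}
Take $N=A\circ\pr$, and put $\nu=-\Theta_\m^2/t$, where $\Theta_\m$ is the component of $\Theta$ in $\m$. Then $tN(\xi)+R$ is the isotropy action of $Y=t\pr(\xi+\nu)$, so that the $\hat A$-form is $j_\m^{-1/2}(Y)$. Since $\theta$ vanishes on $[\h,\g]$, we also have $\theta(\xi)+\omega_\theta/t=\theta(\xi+\nu)$.

Replacing $F$ by $j_\g^{1/2}(t\partial)F$ multiplies the form in Theorem \ref{main} by $j_\g^{1/2}(t\xi)$. Now $t\xi$ and $Y$ are the curvatures of the $\g$-valued connections $\Theta$ and $\pr\Theta$, whose difference is horizontal. By the Chern--Weil transgression formula, $j_\g^{1/2}(t\xi)-j_\g^{1/2}(Y)$ is $Q$ of a basic element. On $\h$ we have $j_\g=j_\h j_\m$. Modulo $Q$ of basic elements, it follows that
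\begin{equation}\label{red}
j_\g^{1/2}(t\xi)\,e^{\theta(\xi)+\omega_\theta/t}\,\hat A\big(tN(\xi)+R\big)\equiv E(\xi+\nu)\,,\qquad E(\xi)=e^{\theta(\xi)}j_\h^{1/2}(t\xi)\,.
\end{equation}
The operator associated with $E(\xi+\nu)$ is $F\mapsto\big(j_\h^{1/2}(t\partial)(e^\nu F^g)\big)(\theta)$, as one checks on exponentials. Here $\nu$ is viewed as a linear function on $\g^*$ with values in $2$-forms. The component of degree $2n$ of $e^\nu$ is $\Pf\cdot\,\omega^n/(t^nn!)$.
\end{proof}

\begin{Rem}
If $\h$ is nilpotent then $j_\h=1$, and the formula reads
$$
\Tr\big(\Duf(F)\big)=\frac1{(2\pi t)^n}\int_{G/H}F(g\cdot\theta)\,\frac{\omega_\theta^n}{n!}\,.
$$
This is Kirillov's character formula \cite{Ki} for the orbit of $\theta$.
\end{Rem}

\section{Separation of variables and the Alekseev--Lachowska product}

\subsection{Equivariant class of a product with separation of variables}

Let $\p_\pm\subset\g$ be $H$-stable subalgebras such that
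$$
\p_++\p_-=\g\,,\qquad\p_+\cap\p_-=\h\,,\qquad\lambda([\p_\pm,\p_\pm])=0\,.
$$
They define transverse invariant polarizations $P_\pm\subset T^\C M$. The orbit need not be reductive, but it has an invariant symplectic connection preserving $P_\pm$, due to Hess \cite{He}. For $X\in P_\mp$ and $Y\in P_\pm$, one defines $\nabla_XY$ as the $P_\pm$-component of $[X,Y]$; the other components of $\nabla$ follow from $\nabla\omega=0$. The real part of $\nabla$ is a real invariant connection. Hence the previous Sections apply.

We say that $\star$ has \emph{separation of variables} if it differentiates its first argument only along $P_-$ and its second argument only along $P_+$. For $h\in\h$ we put $\rho(h)=\frac12\tr_{\p_+/\h}(\ad h)$.

\begin{Thm}\label{sepvar}
Let $\star$ be an invariant $\star$-product with separation of variables and quantum momentum map $\mu$. Its equivariant characteristic class is
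$$
\theta(h)=\mu(h)(o)+t\rho(h)\qquad(h\in\h)\,.
$$
\end{Thm}
\begin{proof}
Let $\mathcal O_\pm\subset\widehat{\mathcal O}$ be the subalgebra killed by $P_\pm$, and let $I_\pm$ be the ideal generated by the elements of $\mathcal O_\pm$ vanishing at $o$. By the formal Frobenius theorem, $\widehat{\mathcal O}=\mathcal O_+\widehat\otimes\,\mathcal O_-$, and $I_\pm$ is the ideal of the formal leaf $L_\pm$ of $P_\pm$ through $o$. We have $f\star f'=ff'$ whenever $f\in\mathcal O_-$ or $f'\in\mathcal O_+$. Therefore $I_-\llb t\rrb$ is a right ideal and $I_+\llb t\rrb$ is a left ideal for $\star$.

Write $V=V_+\oplus V_-$ with $V_\pm=(\g/\p_\pm)^*$. We claim that there are adapted coordinates which send $V_\pm$ into $I_\pm\llb t\rrb$. To see this we go through the proof of Lemma \ref{darboux}.

Start with any equivariant coordinates, and compose their restrictions to $V_\pm$ with the projections $\widehat{\mathcal O}\to\widehat{\mathcal O}/I_\mp\cong\mathcal O_\pm$. In the resulting equivariant coordinates the $L_\pm$ are linear, so $K$ commutes with pull-back to them. They are Lagrangian for both $\omega$ and $\omega_o$, so Moser's vector field is tangent to them.

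In the inductive step, suppose that $y^i,y^j\in V_\pm$ are sent into $I_\pm\llb t\rrb$. Their commutator lies in this one-sided ideal and $\pi^{ij}=0$, so $r^{ij}\in I_\pm$. The fields $X^i$ with $y^i\in V_\pm$ span the tangent spaces of $L_\pm$. Hence $r$, and therefore $Kr$, pulls back to zero on $L_\pm$. The correction $(Kr)(X^i)$ thus lies in $I_\pm$, and the claim follows.

Choose bases $z^i$ of $V_-$ and $w^j$ of $V_+$ with $[w^j,z^i]=t\delta^{ij}$. Let $h\in\h$. Since $h$ preserves $V_\pm$, we have
$$
tA(h)=X_{ij}\Big(z^i\star w^j+\frac t2\delta^{ij}\Big)\,,\qquad\text{where }h\cdot z^j=X_{ij}z^i\,.
$$
As $V_-\cong(\p_+/\h)^*$, the trace of $(X_{ij})$ is $-2\rho(h)$. Evaluation at $o$ vanishes on $z^i\star w^j\in I_-\llb t\rrb$. Evaluating $\mu(h)=tA(h)+\theta(h)$ at $o$ therefore gives $\mu(h)(o)=\theta(h)-t\rho(h)$.
\end{proof}

\begin{Rem}
If $N$ is the Hess connection, then $x\mapsto\mu(x)(o)+\frac t2\tr_{\p_+/\h}N(x)$ is an $H$-invariant extension of this class. Theorem \ref{main} thus gives the trace explicitly for all these products, whether or not $M$ is reductive.
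\end{Rem}

\subsection{The Alekseev--Lachowska product}

Suppose that $\g=\bigoplus_{i\in\mathbb Z}\g_i$ is graded, that $H$ preserves the grading, that $\g_0=\h$, and that $\lambda$ vanishes on $\n_\pm=\bigoplus_{\pm i>0}\g_i$. This is the finite dimensional setting of \cite{AL}. Neither $\g$ nor $\h$ is assumed to be reductive.

Let $\phi:U\g\to\C[t^{-1}]$ be the linear map which vanishes on $\n_-U\g+U\g\,\n_+$ and restricts to the character $\lambda/t$ on $U\h$. With $S$ the antipode, the Shapovalov pairing is
$$
(u,v)=\phi\big(S(v)u\big)\qquad(u\in U\n_-\,,\ v\in U\n_+)\,.
$$
Alekseev and Lachowska prove that it is non-degenerate over $\C(t)$, and that its inverse $B=\sum u_k\otimes v_k$ expands as a power series in $t$. They also prove that
$$
f\star f'=\sum(u_kf)(v_kf')
$$
is an invariant $\star$-product on $M$. Here functions are lifted to $G$, on which $U\g$ acts by left invariant operators. This product has separation of variables for $\p_\pm=\h\oplus\n_\pm$.

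For semi-simple $\g$, the next statement is in \cite[\S3.1]{CN}.

\begin{Prop}\label{ALmoment}
The map $x\mapsto f_x$ is a quantum momentum map for this product.
\end{Prop}
\begin{proof}
Write $x=x_-+x_0+x_+$ according to the grading. We have $f_x(g)=t\phi(\Ad_g^{-1}x)$. Differentiate along $\n_\pm$ and use the vanishing properties of $\phi$. For $u\in U\n_-$ and $v\in U\n_+$ this gives
$$
(uf_x)(e)=t\phi(xu)=\big(u,\lambda(x)-tx_+\big)\,,\qquad(vf_x)(e)=t\phi\big(S(v)x\big)=\big(\lambda(x)+tx_-,v\big)\,.
$$
Since $B$ is inverse to the pairing, we obtain
$$
(f_x\star f)(e)=\lambda(x)f(e)-t(x_+f)(e)\,,\qquad(f\star f_x)(e)=\lambda(x)f(e)+t(x_-f)(e)\,.
$$
As $x_0f=0$, the difference is $-t(xf)(e)=t(x\cdot f)(o)$. By invariance, $[f_x,f]=t\,x\cdot f$ everywhere. In particular $[f_x,f_{x'}]=tf_{[x,x']}$.
\end{proof}

We extend $\rho$ by zero on $\n_\pm$.

\begin{Thm}\label{ALclass}
The equivariant characteristic class of the Alekseev--Lachowska product is $\lambda+t\rho$. Its characteristic class is $[\omega_{\lambda+t\rho}]$, and its canonical trace is given by Corollary \ref{kirillov} with $\m=\n_-\oplus\n_+$ and $\theta=\lambda+t\rho$.
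\end{Thm}
\begin{proof}
Combine Theorem \ref{sepvar} with Proposition \ref{ALmoment}. For the ordinary class, note that $\omega_\eta=d\big(\eta(\Theta)\big)$ is exact on $M$ when $\eta$ is $H$-invariant and vanishes on $\h$.
\end{proof}

\section{Quantum dimension}

\subsection{The trace density}

On a compact orbit, knowing $\Tr(1)$ amounts to knowing the constant $d_\star$ of \eqref{dstar}. On a non-compact orbit $d_\star$ still makes sense, and plays the role of a formal degree.

\begin{Def}
The orbit $M$ is \emph{unimodular} if every invariant vector field is divergence free with respect to $\omega^n$. Equivalently, every invariant $(2n-1)$-form is closed.
\end{Def}

Compact orbits are unimodular, by Stokes' theorem. The open orbits of the affine group of the line are not. The next result does not require a quantum momentum map.

\begin{Thm}\label{density}
Let $\star$ be an invariant $\star$-product on an orbit $M$ with an invariant connection.
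\begin{enumerate}[(i)]
\item If $M$ is unimodular, then
$$
d_\star\,\frac{\omega^n}{t^nn!}=\Big(e^{\Omega/t}\hat A(R)\Big)_{2n}
$$
as forms on $M$. The right hand side depends only on the class of $\Omega$ in the cohomology of invariant forms.
\item If $M$ is not unimodular, then every element of $1+t\,\C\llb t\rrb$ is $d_{\star'}$ for some product $\star'$ related to $\star$ by an invariant equivalence. In particular, $d_\star$ is not a function of the characteristic classes.
\end{enumerate}
\end{Thm}
\begin{proof}
(i) Write $\tau_0(b)=(Tb)\,\omega^n/(t^nn!)$, where $T$ is a series of invariant differential operators. Integration by parts with an invariant connection gives
$$
(Tb)\,\omega^n=T^*(1)\,b\,\omega^n+d\gamma(b)\,,
$$
where $\gamma$ is a series of invariant differential operators with values in $(2n-1)$-forms. Proposition \ref{local} shows that $T^*(1)=d_\star$. The form $\gamma(1)$ is invariant, hence closed, and so $T(1)=d_\star$.

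On the other hand, at $\xi=0$ the differential $Q$ reduces to $d$. By \eqref{fedosov} and Proposition \ref{transg}, $\tau_0(1)$ is the component of degree $2n$ of $e^{\Omega/t}\big(\hat A(R)+d\beta\big)$, with $\beta$ invariant. The term involving $\beta$ vanishes by unimodularity. The last assertion follows for the same reason.

(ii) The divergence of an invariant vector field is constant, so there is such a field $X$ with divergence $1$. For $c\in t\,\C\llb t\rrb$, the operator $T=\exp(cX)$ is an invariant equivalence from the product
$$
f\star'f'=T^{-1}(Tf\star Tf')
$$
to $\star$. The canonical trace of $\star'$ is $\Tr\circ\,T$. Since $\int_M(Tf)\,\omega^n=e^{-c}\int_Mf\,\omega^n$, we get $d_{\star'}=e^{-c}d_\star$. Finally, $T^{-1}$ transports adapted coordinates and quantum momentum maps, so the characteristic classes are unchanged.
\end{proof}

\subsection{Weyl dimension formula}

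\begin{Thm}\label{weyl}
If $M$ is reductive and unimodular, and $\star$ has a quantum momentum map, then
$$
d_\star=\big(j_\h^{1/2}(t\partial)\Pf\big)(\theta)\,.
$$
In particular, every Alekseev--Lachowska product satisfies
$$
d_\star=\big(j_\h^{1/2}(t\partial)\Pf\big)(\lambda+t\rho)\,,\qquad\Pf(\eta)=\frac{\det\eta([e_i,e'_j])}{\det\lambda([e_i,e'_j])}\quad(\eta\in\h^*)\,,
$$
where $(e_i)$ and $(e'_j)$ are bases of $\n_+$ and $\n_-$, and $\eta$ is extended by zero on $\n_\pm$.
\end{Thm}
\begin{proof}
Put $\xi=0$ in \eqref{red}. By unimodularity the components of degree $2n$ of the two sides are equal. That of $E(\nu)$ is $\big(j_\h^{1/2}(t\partial)\Pf\big)(\theta)\,\omega^n/(t^nn!)$. The first formula now follows from Theorem \ref{density}(i).

It remains to check that $M$ is unimodular in the graded case. An invariant vector field comes from an $H$-fixed element $x\in\m$, acting by right translations, and its divergence is $-\tr_{\g/\h}\ad x$. As $x$ commutes with $\h$, this equals $-\tr_\g\ad x$. The latter vanishes because $x$ has no component of degree zero. We conclude by Theorem \ref{ALclass}.
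\end{proof}

\begin{Exa}[Semi-simple orbits]
Let $G$ be semi-simple, not necessarily compact, and let $\lambda$ be semi-simple. Choose a Cartan subalgebra in $\h$. Let $\Delta_+$ be the set of roots of $\n_+$, and extend it to a positive system of $\g$. The half-sums of positive roots satisfy $\rho_\g=\rho+\rho_\h$.

The polynomial $\Pf$ is $\h$-invariant, and its restriction to the dual of the Cartan subalgebra is proportional to $\prod_{\alpha\in\Delta_+}\langle\cdot,\alpha\rangle$. For the reductive Lie algebra $\h$, the Duflo map is inverse to the Harish-Chandra isomorphism \cite{Du}. Hence $\big(j_\h^{1/2}(t\partial)\Pf\big)(\theta)=\Pf(\theta+t\rho_\h)$, and
$$
d_\star=\prod_{\alpha\in\Delta_+}\frac{\langle\lambda+t\rho_\g,\alpha\rangle}{\langle\lambda,\alpha\rangle}\,.
$$
For compact $G$, multiplying by the symplectic volume recovers the formula of \cite[\S4.2]{CN} for $\Tr(1)$, up to normalization. On a singular orbit the class involves $\rho$, whereas the dimension formula involves $\rho_\g$. The difference is the contribution of $j_\h^{1/2}$.
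\end{Exa}

\begin{Exa}[Jacobi group]
Let $\g$ be the semi-direct product of $\mathfrak{sl}_2=\langle e,h,f\rangle$ with the Heisenberg algebra $\langle p,q,c\rangle$, graded by $\ad h$. Then $\h=\langle h,c\rangle$ is abelian, and $\Pf(\eta)$ is proportional to $\eta(h)\eta(c)$. We have $\rho(h)=\frac32$ and $\rho(c)=0$, so
$$
d_\star=1+\frac{3t}{2\lambda(h)}\,.
$$
\end{Exa}

\begin{Exa}[Generic wild orbits]
Let $\g=\mathfrak s[z]/(z^r)$ with $\mathfrak s$ semi-simple and $r\geq2$, graded by the height of roots. Let $\mathfrak t\subset\mathfrak s$ be the Cartan subalgebra, and suppose that $\lambda$ is regular on $\mathfrak t\,z^{r-1}$. These are the generic orbits considered in \cite{CFRW}. Here $\h=\mathfrak t[z]/(z^r)$ is abelian, and $\rho$ equals $r\rho_{\mathfrak s}$ on $\mathfrak t$ and vanishes on $z\h$. The Pfaffian depends only on the restriction of $\eta$ to $\mathfrak t\,z^{r-1}$. The equivariant class is therefore $\lambda+tr\rho_{\mathfrak s}$, while $d_\star=1$.
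\end{Exa}

\end{document}
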